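\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remarks}

\DeclareMathOperator{\Num}{Num}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\fie}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ct}{\chi_{\mathrm{top}}}
\numberwithin{equation}{section}

\title[Non-birational bicanonical maps for $p_g=0$, $K^2=7,8$]{Surfaces with $p_g=0$, $K^2=7,8$ and non-birational bicanonical map, via Riemann--Roch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a minimal complex surface of general type with $p_g=0$, $K^2=7$ or $8$ and non-birational bicanonical map. Mendes Lopes and Pardini proved that $K_S$ is ample and that $S$ has a hyperelliptic fibration of genus $3$, whose multiple and reducible fibres they counted. We give a short proof of their theorem. The class of the fibre is read off from the lattice $\Num(S)$, and Riemann--Roch on the quotient by the bicanonical involution shows that it moves. Neither the rationality of the quotient nor the classification of surfaces with many nodes is needed as an input.

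\noindent 2020 Mathematics Subject Classification: 14J29.
\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a minimal surface of general type with $p_g(S)=0$ and $K_S^2=7$ or $8$. By \cite[Theorem 1.1]{mp1}, its bicanonical map $\fie$ has degree $1$ or $2$ onto its image. In the second case $\fie$ determines a biregular involution $\si$ of $S$, the \emph{bicanonical involution}. This note gives a new proof of the following theorem of Mendes Lopes and Pardini \cite{mp2}.

\begin{thm}\label{main}
Suppose that $S$ is a smooth minimal complex surface of general type, that $p_g(S)=0$ and $K_S^2\in\{7,8\}$, and that $\fie$ is not birational. Then:
\begin{itemize}
\item[i)] the canonical class of $S$ is ample;
\item[ii)] $S$ has a fibration $f\colon S\to\pp^1$ in hyperelliptic curves of genus $3$;
\item[iii)] $\si$ acts on the general fibre of $f$ as its hyperelliptic involution;
\item[iv)] for $K_S^2=8$, the fibration is isotrivial and has exactly $6$ double fibres;
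\item[v)] for $K_S^2=7$, it has exactly $5$ double fibres; moreover exactly one fibre has reducible support, and this fibre has two components.
\end{itemize}
\end{thm}

The proof in \cite{mp2} obtains $f$ from two substantial results. One is Xiao's theorem \cite{xiao}, which implies that $S/\si$ is rational. The other is the classification of rational surfaces with many nodes by Dolgachev, Mendes Lopes and Pardini \cite{dmp}, based on binary codes and abelian covers. (For $K_S^2=8$ the pencil already appears in \cite[Theorem 4.4]{dmp}.) The genus and the isotriviality are then deduced from the inequalities of \cite{beauville} on \'etale covers of $S$. Ampleness requires Miyaoka's inequality \cite{miyaoka} for $K_S^2=8$ and a study of the base points of an adjoint system for $K_S^2=7$. Later, Borrelli \cite{borrelli} classified the surfaces whose bicanonical map factors through a double cover of a rational or ruled surface, and the branch curve for $K_S^2=7$ was studied in \cite{csz,ccsz}.

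Here we use none of these results. We show that, if $R$ is the fixed curve of $\si$, then $K_S-R$ is numerically twice a class $\theta$ with $\theta^2=-2$ and $K_S\theta=0$. Such a class is unique up to sign, and it singles out a class $D$ with $D^2=0$ and $K_SD=2$. The push-forward of $D$ to $S/\si$ has Euler characteristic $2$, and this gives $f$. A nodal curve of $S$ would have class $\pm\theta$, and both signs are excluded at once. Apart from the existence of $\si$, which the statement presupposes, we only use standard facts on surfaces, on unimodular lattices of rank $\le3$ and on moduli of hyperelliptic curves.

Some steps have close precedents. The count of the isolated fixed points is that of \cite[Proposition 2.1]{mp2} and \cite[Lemma 4.2]{dmp}; see also \cite[\S3]{ccm}. The fibres $2E+N_1+N_2$ are computed as in the proof of \cite[Theorem 3.3]{dmp}. The count of reducible fibres and the base change for $K_S^2=8$ follow \cite{mp2}. Unimodularity was applied to involutions of surfaces with $K^2=7$ by Chen \cite{chen}, and the triviality of the action on $\Num(S)$ is known for all involutions (\cite{dmp} for $K_S^2=8$, \cite{cs} for $K_S^2=7$). Nefness on fake quadrics is studied in lattice coordinates in \cite{ccck}. Finally, the divisibility of $K_S-R$ is an algebraic analogue of Arnold's lemma on involutions of $4$-manifolds \cite{arnold}. What we need of all this is proved below.

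\medskip
\noindent{\bf Notation and conventions.} Varieties are complex and projective. Numerical equivalence is written $\sim$. The lattice of divisors modulo $\sim$ is $\Num$, and its rank is $\rho$. A \emph{nodal curve} is a smooth rational curve of self-intersection $-2$. We write $K$ for $K_S$ and $\ct$ for the topological Euler characteristic. For general facts on surfaces we refer to \cite{bpv}.

\section{The bicanonical involution and the intersection form}

From now on $S$ is as in Theorem \ref{main}. In this section we locate $K$ and the fixed curve of $\si$ in $\Num(S)$.

Since $p_g=q=0$, the lattice $\Num(S)$ is $H^2(S,\mathbb Z)$ modulo torsion. Hence it is unimodular, of rank $\rho(S)=10-K^2$ and signature $(1,9-K^2)$. By adjunction, $KX\equiv X^2\pmod 2$ for every class $X$. Recall that an indefinite unimodular lattice of rank $2$ or $3$ is either diagonal or the hyperbolic plane \cite[Ch.~V]{serre}.

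\begin{lem}\label{lattice}
\emph{i)} If $K^2=7$, then no class in $K^\perp$ has square $-6$.

\emph{ii)} Suppose that $\theta\in K^\perp$ has square $-2$. Then $\pm\theta$ are the only such classes, and $\Num(S)$ is generated by classes $D,D',e$ with
\[
K\sim 2D+2D'-e,\qquad \theta\sim D-D',
\]
\[
D^2=D'^2=De=D'e=0,\qquad DD'=1,
\]
where $e^2=-1$ if $K^2=7$ and $e=0$ if $K^2=8$.
\end{lem}

\begin{proof}
Let $K^2=8$. If the lattice is diagonal, then $K=(3,1)$ up to signs, and $K^\perp$ is generated by $(1,3)$, of square $-8$. So the existence of $\theta$ forces the lattice to be the hyperbolic plane. In a standard basis $D,D'$ the coordinates of $K$ are even with product $4$, so we may assume $K\sim 2D+2D'$. Then $K^\perp$ is generated by $D-D'$.

Let $K^2=7$. Choose an orthogonal basis $l,e_1,e_2$, with squares $1,-1,-1$, such that $K\sim al-be_1-ce_2$ with $a,b,c\ge0$ and $a$ minimal. The integers $a,b,c$ are odd, and $b,c<a$. The reflection in the class $e=l-e_1-e_2$, of square $-1$, takes $l$ to $l+2e$, and $K(l+2e)=3a-2b-2c>-a$. By minimality this number is at least $a$. So $a\ge b+c$, and by parity $a\ge b+c+1$. Therefore
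\[
7=a^2-b^2-c^2\ge 2bc+2b+2c+1,
\]
and $(a,b,c)=(3,1,1)$. Put $D=l-e_1$ and $D'=l-e_2$. Then $D,D',e$ is a basis with the stated intersection numbers, and $K\sim 2D+2D'-e$. The classes in $K^\perp$ are the $xD+yD'-2(x+y)e$, with square
\[
-\tfrac12\bigl(7(x+y)^2+(x-y)^2\bigr).
\]
This is never $-6$, and it is $-2$ only for $\pm(D-D')$.

In both cases, exchanging $D$ and $D'$ if necessary, we get $\theta\sim D-D'$.
\end{proof}

The involution $\si$ fixes a smooth curve $R$, a priori possibly empty, and $k$ isolated points. Let $\pi\colon S\to\Si=S/\si$ be the quotient map. The singularities of $\Si$ are $k$ nodes, the curve $B=\pi(R)$ avoids them, and
\[
\pi^*B=2R,\qquad \pi^*K_\Si=K-R.
\]
Let $Y\to\Si$ be the minimal resolution. It contracts disjoint nodal curves $N_1,\dots,N_k$, and $K_Y$ is the pull-back of $K_\Si$. Since $p_g(Y)=q(Y)=0$, Riemann--Roch for a Cartier divisor $G$ on $\Si$ reads
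\begin{equation}\label{rr}
\chi(\Si,G)=1+\tfrac14\,\pi^*G\,(\pi^*G-K+R).
\end{equation}
The holomorphic Lefschetz formula (\cite[p.~566]{as}, cf.\ \cite[\S4]{dmp}) says that the alternating sum of the traces of $\si$ on the $H^i(\OO_S)$ is $(k-KR)/4$. Thus
\begin{equation}\label{lef}
k=KR+4.
\end{equation}

\begin{prop}\label{involution}
The involution $\si$ has $K^2+4$ isolated fixed points and acts trivially on $\Num(S)$. Moreover $K-R\sim2\theta$ for a class $\theta\in\Num(S)$ with $K\theta=0$ and $\theta^2=-2$.
\end{prop}

\begin{proof}
The divisor $H=2K_\Si+B$ pulls back to $2K$, so $H^i(\Si,H)$ is an eigenspace of $\si$ on $H^i(S,2K)$. It vanishes for $i>0$, and \eqref{rr} gives
\[
h^0(\Si,H)=1+\tfrac12(K^2+KR)>0.
\]
Since $\fie\circ\si=\fie$, the involution acts on $H^0(S,2K)$ as a scalar. So this nonzero eigenspace is the whole space, of dimension $1+K^2$. Hence $KR=K^2$, and $k=K^2+4$ by \eqref{lef}.

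Noether's formula gives $K_Y^2=10-\rho(Y)=10-k-\rho(\Si)$, so that
\[
(K-R)^2=2K_Y^2=2\bigl(\rho(S)-\rho(\Si)\bigr)-8<0.
\]
Here $\rho(\Si)$ is the rank of the invariant part of $\Num(S)$. It is at least $2$, because the invariant classes $K$ and $K-R$ have squares of opposite signs. If $\rho(\Si)<\rho(S)$, we would thus have $K^2=7$ and $(K-R)^2=-6$, contrary to Lemma \ref{lattice}, i). So $\si$ acts trivially on $\Num(S)$ and $(K-R)^2=-8$.

Any class of $S$ is represented by a divisor $X$, not necessarily effective, whose support avoids the isolated fixed points. Then $\pi_*X$ is Cartier and $\pi^*\pi_*X=X+\si X\sim2X$. By \eqref{rr},
\begin{equation}\label{norm}
\chi(\Si,\pi_*X)=1+X^2-\tfrac12(K-R)X.
\end{equation}
Thus $(K-R)X$ is even for all $X$. By unimodularity $K-R\sim2\theta$ for some $\theta\in\Num(S)$, and the values of $K\theta$ and $\theta^2$ follow.
\end{proof}

\section{The main result}

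Let $\theta$ be the class of Proposition \ref{involution}, and let $D,D',e$ be as in Lemma \ref{lattice}. We have
\begin{equation}\label{numbers}
D^2=0,\qquad KD=2,\qquad \theta D=-1,\qquad RD=4.
\end{equation}

\begin{lem}\label{nef}
\emph{i)} If $C\subset S$ is an irreducible curve with $C^2<0$, then $\theta C\ge-1$.

\emph{ii)} We have $h^0(\Si,\pi_*D)\ge2$, and $D$ is nef.
\end{lem}

\begin{proof}
i) Since $\si C\sim C$ and $C^2<0$, we have $\si C=C$. If $C\subset R$, then $2\theta C=KC-C^2>0$. Otherwise $C$ is the pull-back of $\pi(C)$. The strict transform $\Ga\subset Y$ of $\pi(C)$ then has $\Ga^2\le C^2/2<0$, and adjunction gives $\theta C=K_Y\Ga\ge-2-\Ga^2\ge-1$.

ii) Represent $D$ by a divisor avoiding the isolated fixed points. By \eqref{norm} and \eqref{numbers}, $\chi(\Si,\pi_*D)=2$. The pull-back of $K_\Si-\pi_*D$ has intersection $-4$ with the nef class $K$, so $h^2(\Si,\pi_*D)=0$ by duality. Hence $h^0(\Si,\pi_*D)\ge2$.

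In particular $2D$ is the class of an effective divisor. So an irreducible curve $C$ with $DC<0$ has $C^2<0$, and i) gives $D'C\le DC+1\le0$. Put
\[
a=-DC\ge1,\qquad b=-D'C\ge0,\qquad c=-eC,\qquad s=a+b.
\]
Then $C^2=2ab-c^2$ and $KC=c-2s$. As $K$ is nef, $c\ge2s$, and so
\[
C^2+KC=2ab-2s-c(c-1)\le\tfrac12s^2-4s^2<-2.
\]
This contradicts adjunction.
\end{proof}

\begin{prop}\label{pencil}
There is a fibration $h\colon\Si\to\pp^1$ with general fibre $\pp^1$. The general fibre $F$ of $f=h\circ\pi$ is a curve of genus $3$ with $F\sim2D$, and $\si$ is its hyperelliptic involution.
\end{prop}

\begin{proof}
Pull back to $S$ a pencil contained in $|\pi_*D|$. Write its members as $M+Z$, where $Z$ is the fixed part. Since $D$ is nef and $D(M+Z)=2D^2=0$, we have $DM=0$. Also $M^2\ge0$, so by the index theorem $M$ is numerically a positive multiple of $D$. Thus $M^2=0$, and the moving part of the pencil defines a $\si$-invariant morphism $S\to\pp^1$. Let $h$ be the fibration in the Stein factorization of the induced morphism on $\Si$. Its base is $\pp^1$, because $q(S)=0$.

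A general fibre $\Phi$ of $h$ is smooth, avoids the nodes and is transversal to $B$. Its pull-back satisfies $F\sim mD$ with $m>0$, hence
\[
2g(\Phi)-2=K_\Si\Phi=\theta F=-m.
\]
So $\Phi\cong\pp^1$ and $m=2$. Finally $F\to\Phi$ is a double cover with $RF=8$ ramification points, so $F$ is connected of genus $3$.
\end{proof}

\begin{thm}\label{fibres}
The fibration $f$ has the following properties.
\begin{itemize}
\item[i)] If $K^2=8$, all fibres have irreducible support. If $K^2=7$, there is exactly one exception, and it has two components.
\item[ii)] All multiple fibres are double. Their number is $6$ if $K^2=8$ and $5$ if $K^2=7$.
\item[iii)] If $K^2=8$, all fibres have smooth support and $f$ is isotrivial.
\end{itemize}
\end{thm}

\begin{proof}
i) Let $r_t\le s_t$ be the numbers of components of the fibres of $h$ and of $f$ over $t\in\pp^1$. The ruling $Y\to\pp^1$ induced by $h$ is obtained from a $\pp^1$-bundle by blow-ups, and the $N_i$ lie in its fibres. Hence $\sum(r_t-1)=\rho(\Si)-2$. Zariski's lemma on $S$ gives $\sum(s_t-1)\le\rho(S)-2$. Since $\rho(\Si)=\rho(S)$, we get $r_t=s_t$ for all $t$ and $\sum(s_t-1)=8-K^2$.

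\smallskip
ii) The multiplicity of a fibre divides $FD'=2$. To count the double fibres, let $\Phi$ be a fibre of $Y\to\pp^1$, and call its components other than the $N_i$ \emph{essential}. By i) there are one or two of them. If $\Phi$ is irreducible, it is a smooth fibre. If not, $K_Y\Phi=-2$ shows that some essential component $E$ is a $(-1)$-curve.

Suppose that $E$ is the only essential component, and write $\Phi=mE+\sum m_iN_i$, summing over the $N_i\subset\Phi$. The equations $K_Y\Phi=-2$, $N_i\Phi=0$ and $E\Phi=0$ give in turn $m=2$, $m_i=EN_i$ and $\sum m_i^2=2$. So $\Phi=2E+N_1+N_2$, after renumbering.

Suppose instead that there are two essential components. By Zariski's lemma $E+\frac12\sum(EN_i)N_i$ has negative square, that is, $\sum(EN_i)^2\le1$. So $E$ meets at most one of the $N_i$, and it does so transversally at one point. Contract $E$, and then the image of this $N_i$ if there is one, to a smooth point $p$. The other $N_j$ remain disjoint nodal curves and do not pass through $p$. The new fibre has one essential component, so the preceding discussion applies to it.

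Thus every $\Phi$ arises, by at most two blow-ups away from the remaining $N_j$, from a fibre $\Phi'$ of one of two types.
\begin{itemize}
\item[(a)] $\Phi'=2E'+N_1+N_2$. Then all essential components of $\Phi$ have even multiplicity, so the corresponding fibre of $f$ is double.
\item[(b)] $\Phi'$ is a smooth fibre. Its strict transform $\Ga\subset Y$ has multiplicity $1$ in $\Phi$, and $\Ga^2\ge-2$. If the image of $\Ga$ in $\Si$ were contained in $B$, then the component of $R$ over it would be a smooth rational curve of square $\Ga^2/2\ge-1$. This is impossible since $K$ is nef. So the corresponding fibre of $f$ has a component of multiplicity $1$.
\end{itemize}
The number $d$ of double fibres of $f$ is therefore the number of fibres of type (a). By i), at most one of the $N_i$ has been contracted altogether. Hence
\[
K^2+4=k=2d+\eps\quad\text{with }\eps\in\{0,1\},
\]
which proves ii).

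\smallskip
iii) Let $K^2=8$. Since $\ct(S)=4$ and $\ct(F)=-4$, the fibres $F_t$ of $f$ satisfy
\[
\sum_t\bigl(\ct(F_t)+4\bigr)=\ct(S)-2\ct(F)=12.
\]
An irreducible curve $C\subset S$ has $\ct(C)\ge2-2p_a(C)$, with equality if and only if it is smooth. So every term of the sum is nonnegative. The support of a double fibre has arithmetic genus $2$, so each of the six double fibres contributes at least $2$. Equality must hold everywhere, and all fibres have smooth support.

Let $T\to\pp^1$ be the double cover branched at the six points under the double fibres. Near a point of a double fibre, $f$ is given by $t=x^2$ in local analytic coordinates. So the normalization of $S\times_{\pp^1}T$ is a smooth family of curves of genus $3$ over $T$. Its moduli map takes the complete curve $T$ into the hyperelliptic locus, which is closed in $M_3$. This locus is affine, being the quotient of the affine variety $M_{0,8}$ by the symmetric group. So the moduli map is constant and $f$ is isotrivial.
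\end{proof}

Proposition \ref{pencil} and Theorem \ref{fibres} prove parts ii)--v) of Theorem \ref{main}. Part i) is the next statement.

\begin{thm}\label{ample}
The surface $S$ contains no nodal curve, so $K$ is ample.
\end{thm}

\begin{proof}
A nodal curve $C$ has class $\pm\theta$ by Lemma \ref{lattice}. If $C\sim\theta$, then $\theta C=-2$, contrary to Lemma \ref{nef}, i). If $C\sim-\theta$, then $RC=(K-2\theta)C=-4$. But $R$ is smooth, so either $RC\ge0$ or $RC=C^2=-2$.
\end{proof}

\begin{rem}
i) The rationality of $\Si$ is here a consequence of Proposition \ref{pencil}. The proof also gives the class of the fixed curve, $R\sim4D'-e$, and shows that the intersection form of $S$ is even when $K^2=8$.

ii) For $K^2=7$, the count in Theorem \ref{fibres} works whether the reducible fibre is of type (a) or (b). It does not answer the question, raised in \cite{mp2}, whether this fibre is always double. Both configurations are studied in \cite{csz,ccsz}.
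\end{rem}

\begin{thebibliography}{99}

\bibitem{arnold} V.~I. Arnold, \emph{Distribution of ovals of the real plane algebraic curves, involutions of four-dimensional smooth manifolds, and the arithmetic of integer-valued quadratic forms}, Funct. Anal. Appl. \textbf{5} (1971).

\bibitem{as} M.~F. Atiyah, I.~M. Singer, \emph{The index of elliptic operators III}, Ann. of Math. \textbf{87} (1968), 546--604.

\bibitem{bpv} W. Barth, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, Springer, 1984.

\bibitem{beauville} A. Beauville, \emph{L'in\'egalit\'e $p_g\ge 2q-4$ pour les surfaces de type g\'en\'eral}, appendix to a paper of O. Debarre, Bull. Soc. Math. France \textbf{110} (1982).

\bibitem{borrelli} G. Borrelli, \emph{The classification of surfaces of general type with nonbirational bicanonical map}, J. Algebraic Geom. \textbf{16} (2007), 625--669.

\bibitem{ccm} A. Calabri, C. Ciliberto, M. Mendes Lopes, \emph{Numerical Godeaux surfaces with an involution}, Trans. Amer. Math. Soc. \textbf{359} (2007).

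\bibitem{ccck} P. Cascini, F. Catanese, Y. Chen, J. Keum, \emph{Mori dream spaces and $\mathbb Q$-homology quadrics}, arXiv:2501.15589.

\bibitem{ccsz} X. Chen, Y. Chen, Y. Shin, H. Zhang, \emph{Smooth minimal surfaces of general type with $p_g=0$, $K^2=7$ and involutions, II: Exclusion of two cases}, arXiv:2612.22088.

\bibitem{chen} Y. Chen, \emph{Commuting involutions on surfaces of general type with $p_g=0$ and $K^2=7$}, arXiv:1404.4461.

\bibitem{cs} Y. Chen, Y. Shin, \emph{Numerical Godeaux surfaces with many disjoint $(-2)$-curves and applications}, arXiv:2608.27317.

\bibitem{csz} Y. Chen, Y. Shin, H. Zhang, \emph{Smooth minimal surfaces of general type with $p_g=0$, $K^2=7$ and involutions}, arXiv:2507.01405.

\bibitem{dmp} I. Dolgachev, M. Mendes Lopes, R. Pardini, \emph{Rational surfaces with many nodes}, Compositio Math. \textbf{132} (2002); arXiv:math/0011087.

\bibitem{mp1} M. Mendes Lopes, R. Pardini, \emph{The bicanonical map of surfaces with $p_g=0$ and $K^2\ge7$}, Bull. London Math. Soc. \textbf{33} (2001); arXiv:math/9910074.

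\bibitem{mp2} M. Mendes Lopes, R. Pardini, \emph{The bicanonical map of surfaces with $p_g=0$ and $K^2\ge7$, II}, Bull. London Math. Soc. \textbf{35} (2003); arXiv:math/0111160.

\bibitem{miyaoka} Y. Miyaoka, \emph{The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. \textbf{268} (1984), 159--171.

\bibitem{serre} J.-P. Serre, \emph{A course in arithmetic}, Springer, 1973.

\bibitem{xiao} G. Xiao, \emph{Degree of the bicanonical map of a surface of general type}, Amer. J. Math. \textbf{112} (1990).

\end{thebibliography}
\end{document}
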